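\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inr}{\operatorname{inr}}

\begin{document}

\title[Cheeger sets and the area of parallel sets]{Cheeger sets of Jordan domains without necks and the area of parallel sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Om$ be a Jordan domain with no necks of radius $r=1/h(\Om)$, where $h(\Om)$ is the Cheeger constant. Leonardi, Neumayer and Saracco proved that the discs of radius $r$ contained in $\Om$ sweep out the maximal Cheeger set, and that their centers fill an area of $\pi r^2$. We give a short proof of this theorem. It rests on one classical concavity property of the area of parallel sets, which we also prove, and it uses neither existence nor regularity theory for Cheeger sets. The original hypothesis that $\pa\Om$ has zero area turns out to be unnecessary.
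\end{abstract}

\maketitle

\section{Introduction}

The \emph{Cheeger constant} of a nonempty bounded open set $\Om\subset\R^2$ is
\[
h(\Om)=\inf\left\{\frac{P(F)}{|F|}:\ F\subset\Om,\ |F|>0\right\},
\]
where $|F|$ is the Lebesgue measure of $F$ and $P(F)$ is its distributional perimeter in $\R^2$. Minimizers are called \emph{Cheeger sets}, and the \emph{maximal Cheeger set} is the one that contains all the others up to null sets. For background and applications see \cite{Leo15}.

For some domains this problem has an explicit solution. Write $B_t(x)$ for the open disc of center $x$ and radius $t$, and set
\[
\Om^t=\{x\in\Om:\ \dist(x,\pa\Om)\ge t\},\qquad G\oplus B_t=\bigcup_{x\in G}B_t(x).
\]
Thus $\Om^0=\Om$, and for $t>0$ the \emph{inner parallel set} $\Om^t$ is the compact set of all $x$ with $B_t(x)\subset\Om$. If $\Om$ is convex and $r=1/h(\Om)$, then $\Om^r\oplus B_r$ is its Cheeger set, and $r$ is determined by the \emph{inner Cheeger formula}
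\begin{equation}\label{eq:formula}
|\Om^r|=\pi r^2;
\end{equation}
see \cite{SZ97,KL06}. Leonardi and Pratelli \cite{LP16} obtained the same description for curved strips, and showed that it fails for some simply connected domains. Leonardi, Neumayer and Saracco \cite{LNS17} then found a condition that covers both convex sets and strips.

\begin{definition}
We say that $\Om$ has no necks of radius $r$ if any two discs of radius $r$ in $\Om$ can be moved continuously onto each other within $\Om$, that is, if $\Om^r$ is path-connected.
\end{definition}

Our purpose is to give a short proof of their result \cite[Theorem 1.4]{LNS17}, in the following form.

\begin{theorem}\label{thm:main}
Let $\Om$ be a Jordan domain and let $r=1/h(\Om)$. Suppose that $\Om^r$ is connected, as is the case when $\Om$ has no necks of radius $r$. Then $\Om^r\oplus B_r$ is the maximal Cheeger set of $\Om$, and $r$ is the only positive solution of \eqref{eq:formula}.
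\end{theorem}

In \cite{LNS17} it is also assumed that $|\pa\Om|=0$, and the necessity of this assumption is left open there and in \cite{LS20}. Theorem~\ref{thm:main} shows that it can be dropped. The remaining hypotheses cannot simply be removed, by the examples in \cite[Section 1]{LNS17}.

As in \cite{LS20}, where the case of equality below is proved for $|\pa\Om|=0$, one can check the hypothesis without knowing $h(\Om)$.

\begin{corollary}\label{cor:root}
Let $\Om$ be a Jordan domain and let $\rho$ be the positive solution of $|\Om^\rho|=\pi\rho^2$. Then $h(\Om)\ge1/\rho$. If $\Om^\rho$ is connected, then equality holds and $\Om^\rho\oplus B_\rho$ is the maximal Cheeger set.
\end{corollary}

The proof in \cite{LNS17}, which is extended in \cite{LS20} to the prescribed curvature functional, studies the shape of a Cheeger set. It requires a description of its boundary, a Pestov--Ionin theorem for viscosity curvature bounds, the structure of the cut locus, a rolling ball lemma with a $C^{1,1}$ regularization of paths, and Steiner's formulas for sets of positive reach. We use none of these. Instead we bound the quantity $|F|-tP(F)$ from above for all competitors, and from below for one of them.

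\begin{proposition}\label{prop:inner}
Let $\Om$ be a Jordan domain and $t>0$. Every set $F\subset\Om$ of finite perimeter satisfies
\begin{equation}\label{eq:inner}
|F|-tP(F)\le\max\big\{0,\ |\Om^t|-\pi t^2\big\}.
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:outer}
Let $G\subset\R^2$ be a nonempty, bounded, connected Borel set and $t>0$. Then $V=G\oplus B_t$ satisfies
\begin{equation}\label{eq:outer}
|V|-tP(V)\ge|G|-\pi t^2.
\end{equation}
\end{proposition}

For $t=r$ and $G=\Om^r$ the two bounds match. This yields at once \eqref{eq:formula} and the fact that $\Om^r\oplus B_r$ is a Cheeger set. Maximality is obtained by comparing the bounds at radii slightly smaller than $r$. At these radii $\Om$ may have necks, and we deal with them by a convexity argument. That argument and both propositions come from a single fact, which is a case of \cite[Satz 1]{SzN59}. Here $\inr(D)$ denotes the inradius of $D$.

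\begin{theorem}[Sz.-Nagy]\label{thm:nagy}
Let $C\subsetneq\R^2$ be nonempty, closed and connected, and let $A(t)=|\{x:\ 0<\dist(x,C)<t\}|$.
\begin{itemize}
\item[(i)] If $C$ is bounded, then $A(t)-\pi t^2$ is concave on $[0,\infty)$.
\item[(ii)] If $D=\R^2\setminus C$ is bounded, then $A(t)+\pi t^2$ is concave on $[0,\inr(D)]$. Equivalently, $|D^t|-\pi t^2$ is convex on this interval.
\end{itemize}
\end{theorem}

We prove Theorem~\ref{thm:nagy} in full, so that no part of the difficulty is left to a reference. The method is known. One approximates $C$ by a discrete set, as Fradelizi and Marsiglietti \cite[Section 3.2]{FM14} do for (i), and uses a computation that goes back to Fiala \cite{Fia41}. For smooth $F=\Om$, inequality \eqref{eq:inner} is an integrated form of the classical bound on the length of inner parallel curves \cite{SzN59,Mak59,Har64}. Osserman \cite{Oss77} used inequalities of this kind to estimate the Cheeger constant by the inradius. Closest to Proposition~\ref{prop:inner} is the recent work of Wang \cite[Section 30]{Wan26}, who bounds the Cheeger constant of a simple polygon from below by means of inner parallel sets and of level sets with their holes filled in. What we believe to be new is the pairing of \eqref{eq:inner} with \eqref{eq:outer}, the argument for maximality, and the removal of the hypothesis $|\pa\Om|=0$.

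Section~\ref{sec:prelim} lists the standard facts that we use. Theorem~\ref{thm:nagy} is proved in Section~\ref{sec:nagy}, the two propositions in Section~\ref{sec:props}, and Theorem~\ref{thm:main} with its corollary in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Perimeter and distance functions}

The following facts can be found in \cite{AFP00,Mag12}. The perimeter $P(F)$ is the total variation of $\chi_F$. Total variation is lower semicontinuous in $L^1$ and is not increased by mollification. A Lipschitz function $u\ge0$ with compact support satisfies the coarea formula $\int|\nabla u|=\int_0^\infty P(\{u>\lambda\})\,d\lambda$. Moreover,
\[
P(E\cup F)+P(E\cap F)\le P(E)+P(F).
\]
If $E$ and $F$ are Cheeger sets of $\Om$, this gives
\[
P(E\cup F)\le h(\Om)\big(|E|+|F|-|E\cap F|\big)=h(\Om)|E\cup F|,
\]
so $E\cup F$ is a Cheeger set too.

The distance $d$ from a nonempty closed set $C$ is Lipschitz, with $|\nabla d|=1$ almost everywhere outside $C$. Hence $|\{d=t\}|=0$ for every $t>0$, and the function $A$ of Theorem~\ref{thm:nagy} is continuous on $[0,\infty)$. The coarea formula also gives
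\begin{equation}\label{eq:coarea}
|\{t_1<d\le t_2\}|=\int_{t_1}^{t_2}\mathcal H^1(\{d=t\})\,dt\qquad(0\le t_1<t_2).
\end{equation}
If $D$ is a bounded open set with smooth boundary, normal coordinates give $|D\setminus D^t|=tP(D)+O(t^2)$ as $t\downarrow0$.

\subsection{Plane topology}

We use the theorem of turning tangents \cite{Hop35}: along a piecewise smooth Jordan curve without cusps, the total rotation of the tangent, jumps at the corners included, is $2\pi$ if the curve is run counterclockwise and $-2\pi$ otherwise.

A Jordan domain $\Om$ is the bounded component of the complement of a Jordan curve. By the Jordan curve theorem,
\begin{equation}\label{eq:jordan}
\text{$\R^2\setminus\overline\Om$ is connected and its closure is $\R^2\setminus\Om$.}
\end{equation}
This is the only property of Jordan domains that we need.

\begin{lemma}\label{lem:component}
Let $\Om$ be a Jordan domain, $s>0$, and let $G$ be a connected component of $\{x\in\Om:\ \dist(x,\pa\Om)>s\}$. Then $\R^2\setminus G$ is connected, and $G^{t-s}=G\cap\Om^t$ for all $t>s$.
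\end{lemma}

\begin{proof}
Let $d=\dist(\cdot,\R^2\setminus\Om)$. The set $H=\{d\le s\}$ is connected, being the union of the closed discs of radius $s$ centered at the points of the connected set $\R^2\setminus\Om$. The complement of $G$ is the union of $H$ and the closures of the other components of $\{d>s\}$. Each of these closures meets $H$, so the union is connected.

For $x\in G$, the disc $B_{t-s}(x)$ lies in $G$ if and only if it lies in $\{d>s\}$, and this happens if and only if $B_t(x)\subset\Om$.
\end{proof}

\section{Proof of Theorem~\ref{thm:nagy}}\label{sec:nagy}

Let $d=\dist(\cdot,C)$ and $T=\sup d$. Set $\sigma=1$ in case (i), where $T=\infty$, and $\sigma=-1$ in case (ii), where $T=\inr(D)$. Since $A$ is continuous, we need only show that $A(t)-\sigma\pi t^2$ is concave on $(0,T)$.

\smallskip
\emph{Step one: reduction to unions of discs.} Fix $0<\e<T$. Take a square grid of mesh $\e/2$ and pick one point of $C$ in each closed square that meets $C$. This gives a locally finite set $X\subset C$ whose distance function satisfies $d\le d_X<d+\e$. For $\e<t<T$ let
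\[
W_t=\{d_X\le t\}=\bigcup_{p\in X}\overline{B_t(p)}.
\]
The set $W_t$ contains $C$ and each of its discs meets $C$, so it is connected. It is not the whole plane, because $t<T$. Moreover,
\[
A(t-\e)\le|W_t\setminus C|\le A(t).
\]
As $\e$ is arbitrary, it suffices to prove that $|W_t\setminus C|-\sigma\pi t^2$ is concave on $(\e,T)$.

The level set $\{d_X=t\}$ lies outside $C$, and in both cases there is a finite set $Y\subset X$ containing the centers of all discs $\overline{B_t(p)}$, $p\in X$, $t<T$, that leave $C$. So $\{d_X=t\}$ is a finite union of arcs and points of the circles $\pa B_t(p)$, $p\in Y$. Its length is $L(t)=t\,\Theta(t)$, where $\Theta(t)$ is the sum of the central angles of the arcs.

The function $\Theta$ is continuous. Indeed, for given $p$ and $t$, and for all but finitely many unit vectors $u$, the point $p+tu$ lies on no other circle, and so it stays covered or stays uncovered by the other discs when $t$ varies slightly. By \eqref{eq:coarea}, $L(t)$ is the derivative of $|W_t\setminus C|$. It is therefore enough to show that
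\begin{equation}\label{eq:goal}
L'(t)\le2\pi\sigma\qquad\text{for all but finitely many $t\in(\e,T)$.}
\end{equation}

\smallskip
\emph{Step two: the derivative of the length.} Discard the finitely many $t$ for which two of the circles centered in $Y$ are tangent or three have a common point. For the other $t$, the set $\{d_X=t\}=\pa W_t$ is a finite disjoint union of Jordan curves made of circular arcs. Near each corner $v$, the set $W_t$ is the union of two discs whose boundaries cross at $v$. Between discarded values the corners move smoothly, and none appears or disappears.

Let $p,q$ be the centers of the two discs at $v$, and let $\theta_v\in(0,\pi)$ be the angle at $v$ of the isosceles triangle $pvq$. Differentiating $2t\sin(\theta_v/2)=|p-q|$ gives
\[
t\,\theta_v'=-2\tan(\theta_v/2)\le-\theta_v.
\]
Each of the two arcs ending at $v$ lies outside the other disc. Hence, at this end, its central angle loses exactly what the base angle $(\pi-\theta_v)/2$ of the triangle gains. Summing over all ends of arcs, we get $\Theta'=\sum_v\theta_v'$, and so
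\begin{equation}\label{eq:Lprime}
L'=\Theta+t\,\Theta'\le\Theta-\sum_v\theta_v.
\end{equation}

\smallskip
\emph{Step three: counting the curves.} Orient $\pa W_t$ so that $W_t$ lies on its left. The tangent turns to the left by a total of $\Theta$ along the arcs, and to the right by $\theta_v$ at the corner $v$. So the right-hand side of \eqref{eq:Lprime} equals $2\pi(n_+-n_-)$, where $n_+$ and $n_-$ are the numbers of counterclockwise and clockwise curves in $\pa W_t$.

If $\Gamma$ is a counterclockwise curve, the part of $W_t$ lying on or inside $\Gamma$ is both open and closed in $W_t$, hence it is all of $W_t$. Thus $W_t$ is bounded and $\Gamma$ is the boundary of the unbounded component of its complement. In case (i) this gives $n_+\le1$. In case (ii) it gives $n_+=0$, and then $n_-\ge1$ because $\pa W_t\ne\emptyset$. In both cases \eqref{eq:goal} follows. \qed

\section{Proof of Propositions~\ref{prop:inner} and \ref{prop:outer}}\label{sec:props}

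\begin{proof}[Proof of Proposition~\ref{prop:inner}]
\emph{Step one: smooth sets without holes.} We claim that a bounded open set $D$ with smooth boundary and connected complement satisfies
\begin{equation}\label{eq:smooth}
|D|-tP(D)\le\max\big\{0,\ |D^t|-\pi t^2\big\}.
\end{equation}
We may assume $D\ne\emptyset$. By Theorem~\ref{thm:nagy}(ii), the function $|D^\tau|-\pi\tau^2$ lies above its tangent line at $\tau=0$, that is,
\[
|D|-\tau P(D)\le|D^\tau|-\pi\tau^2\qquad\text{for }0\le\tau\le\inr(D).
\]
If $t\le\inr(D)$, take $\tau=t$. Otherwise take $\tau=\inr(D)$, for which $|D^\tau|=0$, and obtain $|D|\le\tau P(D)\le tP(D)$.

\smallskip
\emph{Step two: smoothing and filling the holes.} Let $u_k$ be the mollification of $\chi_F$ at scale $1/k$. Then $0\le u_k\le1$, and $u_k$ vanishes outside $\Om\oplus B_{1/k}$. By the coarea formula,
\[
|F|-tP(F)\le\int\big(u_k-t|\nabla u_k|\big)=\int_0^1\Big(|\{u_k>\lambda\}|-tP(\{u_k>\lambda\})\Big)\,d\lambda.
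\]
By Sard's theorem, there is a regular value $\lambda_k\in(0,1)$ of $u_k$ at which the last integrand is at least $|F|-tP(F)$. Let $D_k$ be the complement of the unbounded component of $\{u_k\le\lambda_k\}$. The sets $D_k$ are open and uniformly bounded, and have connected complements. Each $D_k$ contains $\{u_k>\lambda_k\}$, and its boundary consists of some of the smooth curves that bound this set. Passing to $D_k$ thus does not decrease the area or increase the perimeter, and \eqref{eq:smooth} yields
\begin{equation}\label{eq:Dk}
|F|-tP(F)\le\max\big\{0,\ |D_k^t|-\pi t^2\big\}.
\end{equation}

\smallskip
\emph{Step three: passing to the limit.} Let $x\notin\Om^t$. By \eqref{eq:jordan}, the disc $B_t(x)$ contains a point $y\notin\overline\Om$, and $y$ can be joined to infinity by a path at positive distance from $\overline\Om$. For large $k$ the function $u_k$ vanishes on this path, so $y\notin D_k$ and hence $x\notin D_k^t$. By dominated convergence, $|D_k^t\setminus\Om^t|\to0$. Now \eqref{eq:inner} follows from \eqref{eq:Dk}.
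\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:outer}]
Apply Theorem~\ref{thm:nagy}(i) to $C=\overline G$, and let $d=\dist(\cdot,C)$, so that $V=\{d<t\}$. As $\delta\downarrow0$, the functions $\min\{1,(t-d)_+/\delta\}$ converge to $\chi_V$ in $L^1$, and their total variations are $(A(t)-A(t-\delta))/\delta$. Hence $P(V)$ is at most the left derivative $A'_-(t)$. Since $A(\tau)-\pi\tau^2$ is concave and vanishes at $\tau=0$, we have $t(A'_-(t)-2\pi t)\le A(t)-\pi t^2$. Therefore
\[
tP(V)\le A(t)+\pi t^2\le|V|-|G|+\pi t^2.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the definition of $r$, every $F\subset\Om$ satisfies $|F|\le rP(F)$, and the Cheeger sets are the sets of positive measure for which equality holds. Let $U=\Om^r\oplus B_r\subset\Om$.

\smallskip
\emph{Step one: the formula holds and $U$ is a Cheeger set.} The function $|\Om^t|-\pi t^2$ is continuous and strictly decreasing on $[0,\infty)$. It is positive at $0$ and negative for large $t$, so it has exactly one zero $\rho$. Proposition~\ref{prop:inner} with $t=\rho$ gives $|F|\le\rho P(F)$ for all $F\subset\Om$, that is,
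\begin{equation}\label{eq:rrho}
r\le\rho.
\end{equation}
Hence $|\Om^r|\ge\pi r^2$, and in particular $\Om^r\neq\emptyset$. Since $\Om^r$ is connected, Proposition~\ref{prop:outer} gives
\[
0\le|\Om^r|-\pi r^2\le|U|-rP(U)\le0.
\]
So $r=\rho$, and $U$ is a Cheeger set.

\smallskip
\emph{Step two: $U$ is maximal.} Let $E$ be a Cheeger set. Replacing $E$ by $E\cup U$, we may assume that $E\supset U$, and we must show that $|E|\le|U|$. For $0<t<r$ we have $|E|-tP(E)=(1-t/r)|E|>0$, so Proposition~\ref{prop:inner} gives
\begin{equation}\label{eq:E}
|\Om^t|-\pi t^2\ge(1-t/r)|E|.
\end{equation}

Fix $0<s<r$, and let $G$ be the component of $\{x\in\Om:\ \dist(x,\pa\Om)>s\}$ that contains the connected set $\Om^r$. We first show that \eqref{eq:E} holds at $t=s$ with $G$ in place of $\Om^s$. Consider
\[
\psi(t)=|G^{t-s}|-\pi t^2-(1-t/r)|E|,\qquad s\le t\le r.
\]
By Lemma~\ref{lem:component}, $G$ has connected complement and $G^{r-s}=\Om^r\ne\emptyset$. Since $\pi t^2-\pi(t-s)^2$ is affine in $t$, Theorem~\ref{thm:nagy}(ii) shows that $\psi$ is convex. By Step one, $\psi(r)=0$.

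As $t\uparrow r$, the compact sets $\Om^t$ decrease to $\Om^r$, which lies in the open set $G$. So for $t<r$ close to $r$ we have $\Om^t\subset G$. For such $t$, Lemma~\ref{lem:component} gives $G^{t-s}=\Om^t$, and \eqref{eq:E} gives $\psi(t)\ge0$. If $\psi(s)$ were negative, convexity would make $\psi$ negative on all of $[s,r)$. Hence $\psi(s)\ge0$.

Now apply Proposition~\ref{prop:outer} to $V=G\oplus B_s$. As $V\subset\Om$, we find
\[
(1-s/r)|E|\le|G|-\pi s^2\le|V|-sP(V)\le(1-s/r)|V|.
\]
Thus $|E|\le|V|\le|\Om^s\oplus B_r|$. As $s\uparrow r$, the bounded sets $\Om^s\oplus B_r$ decrease, and by compactness their intersection lies in $\{\dist(\cdot,\Om^r)\le r\}$. This set differs from $U$ by a null set, so $|E|\le|U|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:root}]
The bound $h(\Om)\ge1/\rho$ is \eqref{eq:rrho}, whose proof did not use the connectedness of $\Om^r$. If $\Om^\rho$ is connected, Proposition~\ref{prop:outer} shows that $V=\Om^\rho\oplus B_\rho\subset\Om$ satisfies $|V|\ge\rho P(V)$. Hence $h(\Om)=1/\rho$, and Theorem~\ref{thm:main} applies.
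\end{proof}

\begin{thebibliography}{AFP00}

\bibitem[AFP00]{AFP00}
L.~Ambrosio, N.~Fusco, and D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem[Fia41]{Fia41}
F.~Fiala, Le probl\`eme des isop\'erim\`etres sur les surfaces ouvertes \`a courbure positive, \emph{Comment. Math. Helv.} 13 (1941), 293--346.

\bibitem[FM14]{FM14}
M.~Fradelizi and A.~Marsiglietti, On the analogue of the concavity of entropy power in the Brunn--Minkowski theory, \emph{Adv. in Appl. Math.} 57 (2014), 1--20.

\bibitem[Har64]{Har64}
P.~Hartman, Geodesic parallel coordinates in the large, \emph{Amer. J. Math.} 86 (1964), 705--727.

\bibitem[Hop35]{Hop35}
H.~Hopf, \"Uber die Drehung der Tangenten und Sehnen ebener Kurven, \emph{Compositio Math.} 2 (1935), 50--62.

\bibitem[KL06]{KL06}
B.~Kawohl and T.~Lachand-Robert, Characterization of Cheeger sets for convex subsets of the plane, \emph{Pacific J. Math.} 225 (2006), 103--118.

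\bibitem[Leo15]{Leo15}
G.~P. Leonardi, An overview on the Cheeger problem, in \emph{New Trends in Shape Optimization}, Internat. Ser. Numer. Math. 166, Birkh\"auser, 2015, 117--139.

\bibitem[LNS17]{LNS17}
G.~P. Leonardi, R.~Neumayer, and G.~Saracco, The Cheeger constant of a Jordan domain without necks, \emph{Calc. Var. Partial Differential Equations} 56 (2017), Art.~164.

\bibitem[LP16]{LP16}
G.~P. Leonardi and A.~Pratelli, On the Cheeger sets in strips and non-convex domains, \emph{Calc. Var. Partial Differential Equations} 55 (2016), Art.~15.

\bibitem[LS20]{LS20}
G.~P. Leonardi and G.~Saracco, Minimizers of the prescribed curvature functional in a Jordan domain with no necks, \emph{ESAIM Control Optim. Calc. Var.} 26 (2020), Art.~76.

\bibitem[Mag12]{Mag12}
F.~Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

\bibitem[Mak59]{Mak59}
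E.~Makai, Steiner type inequalities in plane geometry, \emph{Period. Polytech. Elec. Engrg.} 3 (1959), 345--355.

\bibitem[Oss77]{Oss77}
R.~Osserman, A note on Hayman's theorem on the bass note of a drum, \emph{Comment. Math. Helv.} 52 (1977), 545--555.

\bibitem[SZ97]{SZ97}
E.~Stredulinsky and W.~P. Ziemer, Area minimizing sets subject to a volume constraint in a convex set, \emph{J. Geom. Anal.} 7 (1997), 653--677.

\bibitem[SzN59]{SzN59}
B.~Sz.-Nagy, \"Uber Parallelmengen nichtkonvexer ebener Bereiche, \emph{Acta Sci. Math. (Szeged)} 20 (1959), 36--47.

\bibitem[Wan26]{Wan26}
H.~Wang, A generalized P\'olya--Szeg\H{o} principle for simple polygons, preprint, arXiv:2612.50204.

\end{thebibliography}

\end{document}
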